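# A spatial central limit theorem for all primitive substitutions with eigenvalues of modulus one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressaud, Bufetov and Hubert conjectured that, for a primitive substitution of constant length $d$, the ergodic sums of an eigenvector with eigenvalue $1$ are asymptotically normal at the times $\lfloor d^nt\rfloor$, for almost every $t$. We prove a stronger statement for every primitive substitution and every locally constant function whose ergodic sums are unbounded but subpolynomial. We obtain the asymptotics of the variance, a power-saving bound for the exceptional times, and the rate $\log\log N/\sqrt{\log N}$ at almost all times $N$. In the setting of the conjecture we obtain the optimal rate $1/\sqrt{\log N}$ in quadratic mean.

## 1. Introduction

Let $\sigma$ be a primitive substitution on a finite alphabet, and let $(X,T,\mu)$ be its uniquely ergodic two-sided subshift. Let $M_{ab}$ be the number of occurrences of $b$ in $\sigma(a)$, and let $\lambda>1$ be the Perron–Frobenius eigenvalue of $M$. For $f:X\to\mathbb R$ put $S_Nf=\sum_{j<N}f\circ T^j$. A function of $x_0$ alone is called a *letter function* and is identified with a vector.

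We call a locally constant function $f$ **neutral** if $\|S_Nf\|_\infty$ is unbounded, but is $O(N^\epsilon)$ for every $\epsilon>0$. Such a function has mean zero.

By the prefix–suffix decomposition, a letter function is neutral exactly when it is not a coboundary and lies in the sum of the generalized eigenspaces of $M$ with eigenvalues of modulus at most $1$. This includes the real and imaginary parts of all eigenvectors with eigenvalue of modulus one, apart from coboundaries, whose sums are bounded.

### Previous results

Bressaud, Bufetov and Hubert [BBH, Theorems 1.3 and 1.9] assume that $\sigma$ has constant length $d$, that $Mf=f$, and that an auxiliary Markov chain is recurrent and aperiodic with positive variance. For almost every $t$ they prove that the variance $V_n$ of $S_{\lfloor d^nt\rfloor}f$ satisfies
$$c\,n^{4/5}\le V_n\le Cn,$$
and that $S_{\lfloor d^nt\rfloor}f/\sqrt{V_n}$ converges in law to $\mathcal N(0,1)$. Their Conjecture 1.4 asserts that, without the assumption on the Markov chain, (1) some $t$ gives a non-Gaussian limit, and (2) almost every $t$ gives a Gaussian limit. To my knowledge this conjecture has remained open.

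For general primitive substitutions, Adamczewski [Ad] studied the maximal growth of the sums. Paquette and Son [PS] proved a *temporal* central limit theorem for eigenvectors with eigenvalue of modulus one. There the time is random, so the result does not give the law of $S_Nf$ at a given time $N$.

Spatial theorems are known in two neighbouring settings, by methods specific to them.

- Conze and Le Borgne [CL] treat step functions over a class of circle rotations. For quadratic rotations they obtain a variance between two multiples of $\log N$, and the rate $(\log N)^{-1/12+\epsilon}$, outside a power-saving set of times.
- The sum-of-digits cocycle over the odometer is treated in [EH, SW, HJR].

### New results

Let $P_N$ be the law of $S_Nf$ under $\mu$, and let $V(N)$ be its variance. Write $\mathsf K$ for the Kolmogorov distance, that is, the uniform distance between distribution functions.

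**Theorem A.** *Let $\sigma$ be primitive and $f$ neutral. There are an integer $r\ge0$ and constants $v,c,C>0$ with the following property. Put*
$$b(N)=v(\log N)^{2r+1},\qquad D(N)=\mathsf K\big(P_N,\mathcal N(0,b(N))\big).$$
*Then for all $R\ge2$ and $0<\epsilon\le\frac12$,*
$$\#\{2\le N\le R:\ |V(N)/b(N)-1|>\epsilon\}\le C R^{1-c\epsilon^2},\tag{1}$$
$$\#\{2\le N\le R:\ D(N)>\epsilon\}\le C\epsilon^{-1}R^{1-c\epsilon^2/\log(1/\epsilon)}.\tag{2}$$
*If $f$ is a letter function and $(M^kf)_{k\ge0}$ is bounded, then $r=0$.*

**Corollary B.** *Under the same hypotheses:*

1. *For every $A>0$ there is $C_A$ such that $D(N)\le C_A\log\log N/\sqrt{\log N}$ for all but $O(R/(\log R)^A)$ integers $N\le R$.*
2. *For every $\beta>1$ and almost every $t>0$, the times $N_n=\lfloor\beta^nt\rfloor$ satisfy*
$$V(N_n)=v(n\log\beta)^{2r+1}\Big(1+O\big(\sqrt{(\log n)/n}\big)\Big),\qquad D(N_n)=O\Big(\frac{\log n}{\sqrt n}\Big).$$
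*In particular $S_{N_n}f/\sqrt{V(N_n)}$ converges in law to $\mathcal N(0,1)$.*

Taking constant length $d$, $Mf=f$ and $\beta=d$ proves part (2) of the conjecture, with coboundaries excluded as usual. It also replaces the bounds $cn^{4/5}\le V_n\le Cn$ by $V_n\sim(v\log d)\,n$.

In a class containing the setting of the conjecture, the factor $\log\log N$ can be removed on average. Let $\mathbf 1=(1,\dots,1)^t$.

**Theorem C.** *Let $f$ be a neutral letter function with $(M^kf)_{k\ge 0}$ bounded. Suppose that $\Pi(M)\mathbf 1=0$ for an integer polynomial $\Pi$ with no zero on the unit circle. (For constant length $d$, take $\Pi(z)=z-d$.) Then*
$$\frac1R\sum_{2\le N\le R}D(N)^2\le\frac C{\log R}.$$

This is optimal. If $f$ is integer valued and $r=0$, the distribution function of $P_N$ is constant on $[0,1)$, so $D(N)\ge c/\sqrt{\log N}$ for every $N\ge 2$. For the same reason, the rate in Corollary B(1) is optimal up to the factor $\log\log N$.

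Exceptional times always exist. The following elementary fact, whose mechanism appears in [BBH, Lemma 8.1], gives part (1) of the conjecture. A *return word* to a letter $o$ is a word $w$ beginning with $o$ such that $wo$ occurs in $X$.

**Proposition D.** *Let $f$ be a letter function and $w$ a return word. There is $c>0$ such that $P_{|\sigma^k(w)|}$ has an atom of mass at least $c$ for every $k$. If $\sigma$ has constant length $d$, then for a dense set of $t>0$ no affine normalization of $S_{\lfloor d^nt\rfloor}f$ has a nondegenerate Gaussian limit, even along a subsequence.*

### Method

The law $P_N$, averaged over $N$ at a large scale, is close to Gaussian. We remove the averaging one binary scale at a time, which produces a measure-valued martingale. A second difference in $N$ factors into two first differences, one at each end of the orbit segment. This makes the martingale increments small enough to give concentration. The joint dynamics of the two ends, which is the source of the extra hypothesis in [BBH], is never needed.

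Several ingredients are borrowed. The Markov chain in §2 comes from the Dumont–Thomas expansion [DT], as in [PS]. Step 1 in §3 is an elementary complex Perron–Frobenius argument (compare [HK]). Passing from second differences to martingales is familiar from Zygmund and Bloch functions [Ma]. The bootstrap in §5 is in the spirit of Bolthausen [Bo]. The use of return words in §6 follows Bufetov and Solomyak [BS].

### Conventions

Constants $c,C>0$ depend only on $\sigma$ and $f$ unless otherwise indicated, and may change from line to line. A word is *legal* if it occurs in $X$.

Higher block presentations of $X$ are again generated by primitive substitutions [Qu, §5.4]. We may therefore assume that $f$ is a letter function, and we extend it additively to words. Replacing $\sigma$ by a power, we also assume that every legal word of length at most two occurs in every $\sigma(a)$. Fix a letter $o$.

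The positions of $\sigma^n(a)$ carry nested partitions into *supertiles*. A supertile of level $k$ and type $b$ is the interval occupied by the image $\sigma^k(b)$ of a letter $b$ of $\sigma^{n-k}(a)$. Every interval of positions is the disjoint union of the maximal supertiles it contains. There are at most $C$ of these at each level, since the parent of such a supertile contains an endpoint of the interval.

## 2. The variance inside a supertile

Put $L_k(a)=|\sigma^k(a)|$. By Perron–Frobenius,
$$(M^k)_{ab}=\lambda^k\big(\ell(a)\ell'(b)+O(\alpha^k)\big),\qquad L_k(a)=\lambda^k\big(\ell(a)+O(\alpha^k)\big),\tag{3}$$
where $\ell,\ell'$ are positive vectors and $\alpha<1$. We may increase $\alpha<1$ when needed.

Let $m_k(a)$ and $v_k(a)$ be the mean and variance of the value of $f$ on a prefix of $\sigma^k(a)$ whose length is uniform in $\{0,\dots,L_k(a)-1\}$. Write $\sigma(a)=a_1a_2\cdots$, and for $k\ge1$ set
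$$p_k(a,j)=\frac{L_{k-1}(a_j)}{L_k(a)},\qquad g_k(a,j)=f\big(\sigma^{k-1}(a_1\cdots a_{j-1})\big)+m_{k-1}(a_j)-m_k(a).$$
Then $\sum_jp_k(a,j)g_k(a,j)=0$, and $p_*:=\inf p_k(a,j)>0$.

**Lemma 1.** *There are an integer $r\ge0$ and $v_*>0$ such that, for all $k\ge1$ and all $a,j$,*
$$|g_k(a,j)|\le Ck^r,\qquad v_k(a)=v_*k^{2r+1}+O(k^{2r}).$$
*If $(M^kf)$ is bounded, then $r=0$.*

*Proof.* Call a sequence an exponential polynomial if it eventually equals a finite sum $\sum_\theta P_\theta(k)\theta^k$ with polynomials $P_\theta$. Equivalently, its generating function is rational. Such sequences form a ring, which contains $L_k(a)$ and $f(\sigma^k(a))$. The vector $Y_k(a)=L_k(a)m_k(a)$ satisfies
$$Y_k(a)=(MY_{k-1})(a)+\sum_jL_{k-1}(a_j)\,f\big(\sigma^{k-1}(a_1\cdots a_{j-1})\big),$$
so its entries also have rational generating functions.

By neutrality, $f(\sigma^k(a))$ and $\lambda^{-k}Y_k(a)$ grow subexponentially. Hence only bases $|\theta|\le1$ occur in them. Using (3), we obtain
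$$g_k(a,j)=\sum_{|\theta|=1}P_{\theta,a,j}(k)\theta^k+O(\alpha^k).\tag{4}$$

Choose a uniform position in $\sigma^n(a)$. Let $c_k$ be the type of the level $k$ supertile containing it, and $j_k$ the index of the child containing it. Read from $k=n$ downwards, this is a Markov chain with transition probabilities $p_k$. The value of $f$ on the prefix preceding the position is
$$m_n(a)+\sum_{k=1}^ng_k(c_k,j_k),$$
and the summands are martingale differences.

If all the polynomials in (4) vanished, all prefix sums of $\sigma^n(a)$ would be within a bounded distance of $m_n(a)$. Then $f$ would be bounded on legal words, contrary to neutrality. So let $r\ge 0$ be their maximal degree, and let $e_{\theta,a,j}$ be the coefficient of $k^r$ in $P_{\theta,a,j}$. The bound on $g_k$ follows.

By (3),
$$\mathbb P(c_k=b,\ j_k=j)=\frac{(M^{n-k})_{ab}L_{k-1}(b_j)}{L_n(a)}=\frac{\ell'(b)\ell(b_j)}{\lambda}+O(\alpha^k+\alpha^{n-k}).$$
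Insert this and (4) in $v_n(a)=\sum_k\mathbb E|g_k(c_k,j_k)|^2$. For $|\theta|=1$ and $\theta\ne1$ we have $\sum_{k\le n}k^{2r}\theta^k=O(n^{2r})$. This gives the stated asymptotics, with
$$v_*=\frac1{2r+1}\sum_{b,j}\frac{\ell'(b)\ell(b_j)}\lambda\sum_\theta|e_{\theta,b,j}|^2>0.$$

If $(M^kf)$ is bounded, the decomposition into supertiles shows that the prefix sums of $\sigma^n(a)$ are $O(n)$. Thus $v_n(a)=O(n^2)$, which forces $r=0$. ∎

From now on put
$$B_k=(k+1)^r,\qquad s_k=(k+1)^{r+1/2},\qquad \kappa=v_*\Big(\frac{\log2}{\log\lambda}\Big)^{2r+1},\qquad v=\frac{2\kappa}{(\log2)^{2r+1}}.$$

## 3. Laplace transforms along an orbit

For $x\in X$ define $\Phi=\Phi_x:\mathbb Z\to\mathbb R$ by $\Phi(0)=0$ and $\Phi(j+1)-\Phi(j)=f(x_j)$. For a finite interval $I\subset\mathbb Z$, let $m_I$ and $v_I$ be the mean and variance of $\Phi$ on $I$, and put
$$\varphi_I(z)=\frac1{|I|}\sum_{j\in I}e^{z\Phi(j)}\qquad(z\in\mathbb C).$$
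All estimates below are uniform in $x$.

**Proposition 2.** *There is $\delta>0$ such that the following holds for $k\ge0$ and $|z|\le\delta/B_k$. If $I\subset J$ and $|J|\le\min(2|I|,2^k)$, then $\varphi_J(z)\ne0$ and*
$$|\varphi_I(z)/\varphi_J(z)-1|\le CB_k|z|\le\tfrac12.\tag{5}$$
*If $|J|=2^k$, then $v_J=\kappa s_k^2+O(B_k^2)$ and*
$$\log\varphi_J(z)=m_Jz+\tfrac\kappa2s_k^2z^2+O\big(B_k^2|z|^2+s_k^2B_k|z|^3\big).\tag{6}$$

*Proof.* Let $K\ge1$ be least with $\min_aL_{K-1}(a)\ge|J|$. Then $\lambda^K\asymp|J|$. The word of $x$ on $J$ occurs in $\sigma^{K-1}(ab)$ for some legal $ab$, and hence in $\sigma^K(o)$. The assertions are unchanged by adding a constant to $\Phi$. So we may regard $J$ as a subinterval of the set $U$ of positions of $\sigma^K(o)$, with $\Phi$ given by prefix sums. By Lemma 1,
$$\tau:=\max_{l\le K,\,a,\,j}|e^{zg_l(a,j)}-1|\le CB_k|z|,$$
which is small when $\delta$ is small.

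*Step 1: supertiles.* Let $\psi_{l,a}$ be the Laplace transform at $z$ of the centred law of the prefix sums of $\sigma^l(a)$. Then $\psi_{0,a}=1$ and
$$\psi_{l,a}=\sum_jp_l(a,j)e^{zg_l(a,j)}\psi_{l-1,a_j}.$$
Put $\vartheta=8\tau/p_*$, and take $\delta$ so small that $\vartheta+2\tau\le p_*/2$. We claim that for $l\le K$ we have $\psi_{l,o}\ne0$, and that the set $\{\psi_{l,a}/\psi_{l,o}\}_a$, which contains $1$, has diameter at most $\vartheta$.

Assume this for $l-1$. Each $\psi_{l,a}/\psi_{l-1,o}$ is within $2\tau$ of a convex combination of the previous ratios in which the point $1$ has weight at least $p_*$. These numbers therefore lie within $\vartheta+2\tau$ of $1$, and form a set of diameter at most
$$(1-p_*)\vartheta+4\tau=(1-p_*/2)\vartheta.$$
Dividing by $\psi_{l,o}/\psi_{l-1,o}$, whose modulus is at least $1-p_*/2$, proves the claim.

It follows that the ratio of the transform $\varphi$ of a supertile to that of its parent is
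$$e^{zg_l(a,j)}\psi_{l-1,a_j}/\psi_{l,a}=1+O(\tau).$$
For small $\delta$, every supertile $U'\subset U$ of level $l$ thus satisfies
$$|\varphi_{U'}/\varphi_U-1|\le(1+C\tau)^{K-l}-1\le C\tau(K-l)\lambda^{(K-l)/2}.\tag{7}$$

*Step 2: intervals.* Decompose $I$ into maximal supertiles. Then $\varphi_I$ is a convex combination of their transforms, and level $l$ has total weight $O(\lambda^{l-K})$. Summing (7) gives $\varphi_I/\varphi_U=1+O(\tau)$. The same holds for $J$, which proves (5).

*Step 3: the expansion.* Let $|J|=2^k$, so that $K=k\log2/\log\lambda+O(1)$. Cauchy's estimate for the bounded analytic function $\log(\varphi_J/\varphi_U)$ gives $v_J=v_K(o)+O(B_k^2)$. By Lemma 1, $v_J=\kappa s_k^2+O(B_k^2)$.

Halve $J$ repeatedly until a single point $j$ remains. By (5), $|\log\varphi_J(z)-\Phi(j)z|\le k$ on $|z|\le\delta/B_k$. On the disc of half that radius, Cauchy's estimates give
$$\log\varphi_J(z)=m_Jz+\tfrac12v_Jz^2+O(kB_k^3|z|^3).$$
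Since $kB_k^2\le s_k^2$, we obtain (6) after halving $\delta$. ∎

We record two consequences for $|I|=2^k$, after decreasing $\delta$. First, the error in (6) is at most $C+\frac\kappa4s_k^2|z|^2$. Hence
$$|e^{-m_Iz}\varphi_I(z)|\le C\exp\big(\kappa s_k^2(u^2-\xi^2/4)\big)\qquad(z=u+i\xi,\ |z|\le\delta/B_k).\tag{8}$$
Second, if $I'=I\pm2^{k+l}$ with $l\ge0$, then
$$|\varphi_{I'}(z)/\varphi_I(z)-1|\le C2^{l/4}B_k|z|\qquad(|z|\le\delta/B_{k+l+1}).\tag{9}$$
Indeed, $I$ and $I'$ can each be enlarged by $l+1$ doublings to the same interval. By (5), the left side is at most $C(l+1)e^{C\delta(l+1)}B_{k+l+1}|z|$. Since $B_{k+l+1}\le(l+2)^rB_k$, (9) follows for small $\delta$.

## 4. Dependence of the law on the time

For every $N\in\mathbb Z$ let $P_N$ be the law of $\Phi_x(N)$. By invariance of $\mu$, the difference $\Phi_x(q)-\Phi_x(p)$ has law $P_{q-p}$. For $t\in\mathbb Z$ define
$$A_{k,t}=4^{-k}\sum_{0\le p,q<2^k}P_{t+q-p}.$$
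Then $A_{0,t}=P_t$ and
$$A_{k+1,t}=\tfrac14A_{k,t-2^k}+\tfrac12A_{k,t}+\tfrac14A_{k,t+2^k}.\tag{10}$$
With $I=[0,2^k)$, the Laplace transform of $A_{k,t}$ is $\int\varphi_{I+t}(z)\varphi_I(-z)\,d\mu$. For a measure $P$ we write $P(G)=\int G\,dP$ and $\widehat P(\xi)=\int e^{i\xi w}dP(w)$.

### The fully averaged law

Let $\Gamma_n=\mathcal N(0,2\kappa s_n^2)$, for $n\ge1$. By Proposition 2,
$$A_{n,0}(w^2)=2\int v_{[0,2^n)}\,d\mu=2\kappa s_n^2+O(B_n^2).\tag{11}$$
Also $\widehat A_{n,0}(\xi)=\int|\varphi_{[0,2^n)}(i\xi)|^2d\mu$. For $|\xi|\le\delta/B_n$, (6) therefore gives
$$|\widehat A_{n,0}(\xi)-\widehat\Gamma_n(\xi)|\le C\big(B_n^2\xi^2+s_n^2B_n|\xi|^3\big)e^{-\kappa s_n^2\xi^2/2}.$$
Consequently
$$\int_{|\xi|\le\delta/B_n}|\widehat A_{n,0}(\xi)-\widehat\Gamma_n(\xi)|\frac{d\xi}{|\xi|}\le\frac C{\sqrt n}.\tag{12}$$

### Smoothing and concentration

Fix an even Schwartz probability density $\eta$ with $\eta(0)>0$ and $\widehat\eta$ supported in $[-1,1]$. Given $\rho>0$, put
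$$G_y(w)=\int_{-\infty}^{(y-w)/\rho}\eta .$$
Thus $y\mapsto P(G_y)$ is the distribution function of the convolution of $P$ with $\rho^{-1}\eta(\cdot/\rho)$. If $\nu$ is a signed measure of total mass zero with a finite first moment, then
$$\nu(G_y)=\frac i{2\pi}\int e^{-i\xi y}\,\widehat\nu(\xi)\,\widehat\eta(\rho\xi)\frac{d\xi}\xi.\tag{13}$$

Let $Q(P,h)=\sup_yP([y,y+h])$. Covering by intervals of length $h$ gives the following two facts.

- **(Q1)** $\int(1+|y-w|/h)^{-2}dP(w)\le CQ(P,h)$ for every $y$.
- **(Q2)** If $\mathbb P(|Y'-Y|\le C_1h\mid Y)\ge c_1>0$, then $Q(\operatorname{law}Y,h)\le c_1^{-1}(2C_1+2)\,Q(\operatorname{law}Y',h)$.

### The key estimate

**Proposition 3.** *For all $k\ge0$ and $t\in\mathbb Z$,*
$$|A_{k,t\pm2^k}(w^2)-A_{k,t}(w^2)|\le CB_k^2.\tag{14}$$
*If moreover $k<n$, $\rho\ge2B_{2n}/\delta$ and $h=s_k+\rho$, then for all $y$,*
$$|A_{k,t\pm2^k}(G_y)-A_{k,t}(G_y)|\le C\frac{B_k^2}{h^2}Q(A_{k,t},h)+2^{-n}.\tag{15}$$

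*Proof.* Write $\Delta_Ha(t)=a(t+H)-a(t)$. Iterating $\Delta_H=\frac12\Delta_{2H}-\frac12\Delta_H^2$ gives Marchaud's identity
$$\Delta_H=2^{-n}\Delta_{2^nH}-\sum_{l=0}^{n-1}2^{-l-1}\Delta^2_{2^lH}.\tag{16}$$
It therefore suffices to estimate second differences.

Let $H=\pm2^{k+l}$ and $I=[0,2^k)$. Let $\nu_x$ be the finitely supported signed measure with Laplace transform
$$\big(\varphi_{I+t+H}(z)-\varphi_{I+t}(z)\big)\big(\varphi_{I-H}(-z)-\varphi_I(-z)\big).$$
Expanding the product and using the invariance of $\mu$, we get
$$\int\nu_x\,d\mu(x)=A_{k,t+2H}-2A_{k,t+H}+A_{k,t}.\tag{17}$$
Put $Z=Z(x)=m_{I+t}-m_I$, and write the Laplace transform of $\nu_x$ as $e^{Zz}W(z)$. By (8) and (9),
$$|W(z)|\le C2^{l/2}B_k^2|z|^2\exp\big(2\kappa s_k^2(u^2-\xi^2/4)\big)\tag{18}$$
for $z=u+i\xi$ with $|z|\le\delta/B_{k+l+1}$.

In particular $W(0)=W'(0)=0$, and
$$|\nu_x(w^2)|=|W''(0)|\le C2^{l/2}B_k^2.$$
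Apply (16) with step $\pm2^k$ to $t\mapsto A_{k,t}(w^2)$, and let $n\to\infty$. The first term tends to zero by neutrality, and the series is $O(B_k^2)$. This proves (14).

For (15), let $l<n$ and $|\xi|\le1/\rho$. The disc $|z-i\xi|\le1/h$ lies in $|z|\le2/\rho\le\delta/B_{2n}$, where (18) applies. We have $s_k\le h$ and $h^2\xi^2\le2s_k^2\xi^2+2$. So on this disc the entire function $W(z)/z$ satisfies
$$|W(z)/z|\le C2^{l/2}B_k^2h^{-1}e^{-ch^2\xi^2}.$$
Set $\Psi(\xi)=W(i\xi)\widehat\eta(\rho\xi)/\xi$. Cauchy's estimates, the Leibniz rule and $\rho\le h$ give
$$|\Psi(\xi)|+h^{-2}|\Psi''(\xi)|\le C2^{l/2}B_k^2h^{-1}e^{-ch^2\xi^2}.$$
By (13), $\nu_x(G_y)=\frac i{2\pi}\int e^{-i\xi(y-Z)}\Psi(\xi)\,d\xi$. Estimating this both directly and after two integrations by parts, we find
$$|\nu_x(G_y)|\le C2^{l/2}\frac{B_k^2}{h^2}\Big(1+\frac{|y-Z(x)|}h\Big)^{-2}.\tag{19}$$

Let $p,q$ be independent and uniform in $I$, and independent of $x$. The variable $\Phi_x(t+q)-\Phi_x(p)$ has law $A_{k,t}$. Given $x$, it has mean $Z(x)$ and variance $v_{I+t}+v_I\le Ch^2$. By Chebyshev's inequality and (Q2),
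$$Q(\operatorname{law}Z,h)\le CQ(A_{k,t},h).$$
Integrate (19) and use (Q1). The second difference (17), evaluated on $G_y$, is then at most $C2^{l/2}B_k^2h^{-2}Q(A_{k,t},h)$ in absolute value. Since $0\le G_y\le1$, (16) gives (15). ∎

## 5. Proofs of Theorem A and Corollary B

We use the Azuma–Hoeffding inequality: a martingale with increments bounded by constants $c_k$ ends at distance more than $a$ from its starting value with probability at most $2\exp\big(-a^2/(2\sum c_k^2)\big)$.

Fix $n\ge2$. Let $\zeta_0,\dots,\zeta_{n-1}$ be independent, with values $-1,0,1$ taken with probabilities $\frac14,\frac12,\frac14$. Put
$$t_k=\sum_{k\le j<n}\zeta_j2^j,\qquad A^{(k)}=A_{k,t_k}.$$
By (10), the sequence $A^{(n)},A^{(n-1)},\dots,A^{(0)}$ is a measure-valued martingale. It starts at $A_{n,0}$ and ends at $P_{t_0}$. Its increment from $k+1$ to $k$, evaluated on a test function, is at most twice the larger of the two differences in Proposition 3, taken at $t=t_{k+1}$.

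The variable $t_0$ is distributed as the difference of two independent uniform points of $[0,2^n)$. For every integer $N$ in $E_n=(2^{n-2},2^{n-1}]$ we therefore have
$$\mathbb P(t_0=N)\ge2^{-n-1},\qquad b(N)=2\kappa s_n^2\big(1+O(1/n)\big).\tag{20}$$
In particular $\mathsf K(\Gamma_n,\mathcal N(0,b(N)))=O(1/n)$.

### The variance

By (14), the martingale $A^{(k)}(w^2)$ has increments $O(B_n^2)$. Since $s_n^2=(n+1)B_n^2$,
$$\mathbb P\big(|P_{t_0}(w^2)-A_{n,0}(w^2)|>\epsilon s_n^2\big)\le2e^{-c\epsilon^2n}.$$
By (11) and (20), at most $C2^ne^{-c\epsilon^2n}$ integers $N\in E_n$ satisfy $|V(N)/b(N)-1|>\epsilon$. (For $\epsilon\le C/n$ this bound is trivial.) Taking $c$ small and summing over $n$ proves (1).

### The distribution

Suppose first that $C_0/\sqrt n\le\epsilon\le\frac12$, and put $\rho=\epsilon s_n$. If the constant $C_0$ is large, then $\rho\ge2B_{2n}/\delta$, and (12) and (13) give
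$$\sup_y|A^{(n)}(G_y)-\Gamma_n(G_y)|\le\epsilon.\tag{21}$$
For integers $1\le j<1/\epsilon$ choose $y_j$ with $\Gamma_n(G_{y_j})=j\epsilon$. Call a probability measure $P$ *good* if $|P(G_{y_j})-j\epsilon|\le2\epsilon$ for all these $j$.

We claim that every good $P$ satisfies
$$Q(P,h)\le Ch/s_n\quad(h\ge\rho),\qquad \mathsf K(P,\Gamma_n)\le C\epsilon.\tag{22}$$
By monotonicity, $|P(G_y)-\Gamma_n(G_y)|\le3\epsilon$ for all $y$. So the smoothed version of $P$ gives mass at most $6\epsilon+Ch/s_n\le Ch/s_n$ to every interval of length $h\ge\rho$. The first bound follows from (Q2). Next,
$$|G_y(w)-1_{w\le y}|\le C(1+|y-w|/\rho)^{-2}.$$
By (Q1), smoothing changes the distribution functions of $P$ and of $\Gamma_n$ by at most $C\rho/s_n=C\epsilon$. This proves the second bound.

Stop the martingale the first time it is not good. Put $h_k=s_k+\rho$. If $A^{(k+1)}$ is good, then (10) and (22) give
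$$Q(A_{k,t_{k+1}},h_k)\le2Q(A^{(k+1)},h_k)\le Ch_k/s_n.$$
By (15), the stopped martingale, evaluated on any $G_y$, has increments bounded by
$$c_k=\frac{CB_k^2}{h_ks_n}+2^{1-n}.$$
We have $B_k^2/s_n^2\le1/n$ and $h_k^2/B_k^2\ge k+1+\epsilon^2n$. Therefore
$$\sum_{k<n}c_k^2\le\frac Cn\sum_{k<n}\frac1{k+1+\epsilon^2n}+Cn4^{-n}\le\frac{C\log(1/\epsilon)}n.$$

Suppose some $A^{(k)}$ is not good. By (21), the stopped martingale then ends more than $\epsilon$ from its starting value on one of the functions $G_{y_j}$. Hence
$$\mathbb P(P_{t_0}\text{ is not good})\le\frac2\epsilon\exp\Big(-\frac{c\epsilon^2n}{\log(1/\epsilon)}\Big).$$
By (20) and (22), there is a constant $C_2\ge1$ such that
$$\#\{N\in E_n:\ D(N)>C_2\epsilon\}\le\frac{C2^n}\epsilon\exp\Big(-\frac{c\epsilon^2n}{\log(1/\epsilon)}\Big).$$
After increasing $C$, this also holds for $\epsilon<C_0/\sqrt n$, since the exponent is then bounded. Replace $\epsilon$ by $\epsilon/C_2$, decrease $c$, and sum over $n$. This proves (2). The last assertion of Theorem A is part of Lemma 1. ∎

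### Proof of Corollary B

For the first part, apply (2) with $\epsilon=C_A\log\log R/\sqrt{\log R}$ and $C_A$ large. The claim follows because $\log\log N/\sqrt{\log N}$ is eventually decreasing.

For the second part, restrict $t$ to an interval $[a,2a]$ with $a>0$. Each value of $N_n$ is taken on a set of measure at most $\beta^{-n}$. With $R=2a\beta^n$, apply (1) with $\epsilon=C_3\sqrt{(\log n)/n}$, and apply (2) with $\epsilon=C_3(\log n)/\sqrt n$. If $C_3$ is large in terms of $\beta$, the exceptional values of $t$ have measure $O(n^{-2})$. The Borel–Cantelli lemma completes the proof. ∎

## 6. The optimal rate: proof of Theorem C

Here $r=0$, so $B_k=1$. The hypothesis on $\Pi$ passes to powers of $\sigma$: raise the roots of $\Pi$ to the same power and clear denominators.

*Step 1: a return word.* Write $f=f_s+f_c$, where $M^kf_s\to0$ exponentially and $f_c$ is a sum of eigenvectors with eigenvalues of modulus one. The decomposition into supertiles shows that $f_s$ is bounded on legal words. Hence $f_c$ is not.

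Every legal word is a concatenation of return words to $o$, up to a prefix and a suffix of bounded length. So $f_c(w)\ne0$ for some return word $w$ to $o$. Choose the power of $\sigma$ so that, in addition to our standing assumptions, $wo$ occurs in every $\sigma(a)$. Write $f_c=\sum_\theta f_\theta$, with $Mf_\theta=\theta f_\theta$ for this power and distinct $\theta$.

Let $\Pi(z)=\sum_j\gamma_jz^j$ and put
$$u_k=\sum_j\gamma_jf(\sigma^{k+j}(w))=\sum_\theta\Pi(\theta)f_\theta(w)\theta^k+O(\alpha^k).$$
The trigonometric polynomial on the right is nonzero. Thus $(u_k)$ is bounded, and $\sum_{k\le j<K}u_j^2\ge c(K-k)-C$ for all $k\le K$.

For real $\omega$ and $\xi$ put $\chi_k=\omega|\sigma^k(w)|+\xi f(\sigma^k(w))$. Since $\Pi(M)\mathbf 1=0$,
$$\sum_j\gamma_j\chi_{k+j}=\xi u_k.$$
Let $\|\cdot\|$ denote the distance to $2\pi\mathbb Z$. The $\gamma_j$ are integers, so for $|\xi|\le\delta$ with $\delta$ small we have $\xi^2u_k^2\le C\sum_{j\le\deg\Pi}\|\chi_{k+j}\|^2$. Therefore, uniformly in $\omega$,
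$$\sum_{k\le j<K}\|\chi_j\|^2\ge c\xi^2(K-k)-C.\tag{23}$$

*Step 2: a uniform Fourier bound.* Fix $|\xi|\le\delta$. Put $F(j)=e^{i\xi\Phi(j)}$, abbreviate $\varphi_I=\varphi_I(i\xi)$, and define
$$\mathcal F_I(\omega)=\frac1{|I|}\sum_{j\in I}(F(j)-\varphi_I)e^{i\omega j}.$$
We claim that
$$\sup_\omega|\mathcal F_I(\omega)|\le C|\xi|e^{-c\xi^2n}\qquad(|I|=2^n).\tag{24}$$
Since $\mathcal F_I(0)=0$, we may assume $0<|\omega|\le\pi$. For any partition of an interval $I$ into intervals $U'$,
$$\mathcal F_I=\sum_{U'}\frac{|U'|}{|I|}\mathcal F_{U'}+\frac1{|I|}\sum_{U'}(\varphi_{U'}-\varphi_I)\sum_{j\in U'}e^{i\omega j}.\tag{25}$$

For a supertile with left endpoint $j_0$, the value of $\mathcal F$ is $e^{i\omega j_0}F(j_0)$ times a number depending only on its level and type. Let $\Lambda_k$ be the largest modulus of these numbers at level $k$. Then $\Lambda_0=0$.

Apply (25) to a supertile of level $k+1$ and its children. An occurrence of $wo$ gives two children of type $o$ whose phases differ by $\chi_k$. They have the same weight, which is at least $p_*$. Since $|1+e^{i\chi}|\le2-c\|\chi\|^2$, the first sum has modulus at most $(1-c\|\chi_k\|^2)\Lambda_k$.

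The second term in (25) is the normalized Fourier transform of a step function of mean zero, with boundedly many steps, on an interval of length $\asymp\lambda^k$. By (5) and (8), the transform $\varphi$ of the parent is $O(e^{-c\xi^2k})$. By the ratio estimate in Step 1 of Proposition 2, the step function is therefore $O(|\xi|e^{-c\xi^2k})$. Using either its zero mean or geometric summation, we get
$$\Lambda_{k+1}\le(1-c\|\chi_k\|^2)\Lambda_k+C|\xi|e^{-c\xi^2k}\min\big(\lambda^k|\omega|,(\lambda^k|\omega|)^{-1}\big).$$
The sum of these minima over $k$ is bounded uniformly in $\omega$. Iterating and using (23) gives $\Lambda_K\le C|\xi|e^{-c\xi^2K}$ for all $K$.

Now let $|I|=2^n$. As in Proposition 2, place $I$ in a supertile of level $K$ with $\lambda^K\asymp2^n$. Apply (25) to the maximal supertiles in $I$. By the bound on $\Lambda_l$, by (7), and by Step 2 of that proof, level $l$ contributes at most
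$$C\lambda^{l-K}|\xi|\Big(e^{-c\xi^2l}+(K-l+1)\lambda^{(K-l)/2}e^{-c\xi^2K}\Big).$$
For small $\delta$, summing over $l\le K$ proves (24).

*Step 3: averaging over the time.* Let $I=[0,2^n)$ and $F^0=(F-\varphi_I)1_I$. For $N\in E_n$,
$$(2^n-N)\big(\widehat P_N(\xi)-\widehat A_{n,0}(\xi)\big)=\int\sum_{\substack{p,q\in I\\q-p=N}}\Big(F^0(q)\overline{F(p)}+\varphi_I\overline{F^0(p)}\Big)\,d\mu.$$
Each of the two inner sums is a correlation of $F^0$ with a sequence of $\ell^2$ norm at most $2^{n/2}$. By Plancherel's theorem and (24), its $\ell^2$ norm in $N$ is at most $C2^{3n/2}|\xi|e^{-c\xi^2n}$. Since $2^n-N\ge2^{n-1}$,
$$\Big(2^{-n}\sum_{N\in E_n}|\widehat P_N(\xi)-\widehat A_{n,0}(\xi)|^2\Big)^{1/2}\le C|\xi|e^{-c\xi^2n}.\tag{26}$$
Esseen's smoothing inequality gives
$$\mathsf K(P_N,\Gamma_n)\le C\int_{|\xi|\le\delta}|\widehat P_N(\xi)-\widehat\Gamma_n(\xi)|\frac{d\xi}{|\xi|}+\frac C{\delta s_n}.$$
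Combining this with (12), (20), (26) and Minkowski's inequality, we obtain $\sum_{N\in E_n}D(N)^2\le C2^n/n$. Summing over $n$ proves Theorem C. ∎

## 7. Exceptional times: proof of Proposition D

Let $w$ be a return word to $o$, and put $N=|\sigma^k(w)|$. The word $\sigma^k(w)$ begins with $\sigma^k(o)$. Hence every factor of $\sigma^k(wo)$ of length $N$ starting at one of the first $L_k(o)$ positions is a cyclic permutation of $\sigma^k(w)$. On each of these factors $f$ takes the value $f(\sigma^k(w))$.

For $x\in X$, each occurrence of $wo$ in $x$ gives $L_k(o)$ such positions in $\sigma^k(x)\in X$. Different occurrences give disjoint sets of positions. By unique ergodicity and (3),
$$\mu\big(S_Nf=f(\sigma^k(w))\big)\ge\mu([wo])\frac{L_k(o)}{\max_aL_k(a)}\ge c(w)>0.$$
Thus every affine image of $P_N$ is at Kolmogorov distance at least $c(w)/2$ from every continuous law.

If $\sigma$ has constant length $d$, take $t=|w|d^{-m}$. Then $\lfloor d^nt\rfloor=|\sigma^{n-m}(w)|$ for $n\ge m$. Weak convergence to a continuous law implies convergence in Kolmogorov distance, so no nondegenerate Gaussian limit is possible. Finally, $o$ occurs with bounded gaps, so the lengths of its return words have bounded gaps. These values of $t$ are therefore dense in $(0,\infty)$. ∎
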